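\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Infinite-order chirality transition of the Dirac oscillator at finite temperature: quantum statistics and disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The planar Dirac oscillator changes chirality at a critical magnetic field. A Maxwell-Boltzmann calculation has indicated that its magnetization jumps there even at finite temperature. We determine the nature of the singularity at every positive temperature, for Maxwell-Boltzmann and Fermi-Dirac statistics, and in the presence of an arbitrary bounded impurity potential. The jump is due to a miscounting of the zero mode. The thermodynamic potentials are infinitely differentiable in the field, with $k$-th derivative at most $C^{k+1}(k!)^2$. A singularity nevertheless survives. We prove that the growth $(k!)^2$ is attained at the critical field, both in the clean system and for all impurity strengths outside a set of Hausdorff dimension zero. For the entropy this holds even when the impurities are strong enough to close the mass gap. The clean system has no further transition at low temperature, and both re-entrant transitions of its noncommutative version are of infinite order.
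\end{abstract}

\maketitle

\section{Introduction}

At a quantum phase transition the ground state of a system depends in a singular way on a control parameter \cite{Sachdev}. Heating may remove the singularity, weaken it or leave it intact, and impurities may do the same. There are few models for which the outcome can be decided exactly.

One candidate is the $(2+1)$-dimensional Dirac oscillator in a uniform magnetic field $B$. The oscillator coupling and the field favor opposite chiralities, and the system passes from a left to a right phase at a critical field $B_{\rm cr}$ \cite{Bermudez,Quimbay}. With noncommuting coordinates a second critical field appears, beyond which the left phase returns \cite{PanellaRoy}.

Frassino, Marinelli, Panella and Roy \cite{FMPR} studied both models at temperature $T=1/\beta$ in the Maxwell-Boltzmann approximation. In units $\hbar=c=k_B=1$, and with $\mu_B$ the Bohr magneton, they obtained at $B_{\rm cr}$ a jump of the magnetization
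\begin{equation}
|\Delta M|=\mu_B\,\frac{\beta m}{1+\beta m}. \label{jump}
\end{equation}
They left open the regime of quantum statistics, where they suggested that a second transition might occur.

Two other lines of work bear on the problem. Without impurities the model is equivalent to planar Dirac fermions in the field $B-B_{\rm cr}$. Their free energy is known \cite{Andersen,Cangemi}, and weak-field series in such solvable backgrounds are known to diverge \cite{Elmfors,DunneHall}. These calculations rest on an explicit spectrum. When the spectrum is unknown there are regularity theorems, for periodic and random Schr\"odinger operators \cite{HS,BrietSavoie} and for disordered lattice models \cite{SBT}. Closest to our setting, Cornean, Moscolari and S{\o}rensen \cite{CMS} proved that the pressure of a Dirac-Landau gas is differentiable in the field, and noted that periodic or random perturbations can be included. As far as we know, neither the growth of the high-order susceptibilities nor the existence of a singularity has been established for a general impurity potential.

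In this work we add to the oscillator a bounded potential $\lambda W(\bm x)$ and obtain the following results, for every $T>0$ and every chemical potential.

(i) The thermodynamic potentials are $C^\infty$ in $B$, with $k$-th derivative bounded by $C^{k+1}(k!)^2$. Hence there is no transition of any finite order. In particular Eq.~\eqref{jump} does not hold, and we identify the term that produces it.

(ii) At $B_{\rm cr}$ the exponent $2$ cannot be lowered, for $\lambda=0$ and for all $\lambda$ outside a set of zero logarithmic capacity. The potentials are then not analytic at $B_{\rm cr}$. For the entropy, and for the pressure with a smoothly cut off Dirac sea, $\lambda$ ranges over the whole real line. For quantities defined by separating particles from antiparticles, we require $|\lambda|<m$ so that the gap stays open.

(iii) For $\lambda=0$ the potentials are analytic at all other fields, which excludes the suggested second transition. The noncommutative oscillator has exactly two singular fields, both of infinite order.

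The proof of (i) uses a recursion for field derivatives, in the spirit of the magnetic differential calculus of Refs.~\cite{RB,SBT}. For (ii) we make $\lambda$ complex and use potential theory to carry the singularity from $\lambda=0$ to other values. The idea of spreading divergence along a parameter in this way comes from the theory of normal forms, where it is due to Ilyashenko and P\'erez-Marco \cite{PM}. There the coefficients are polynomials of controlled degree in the parameter. Here the sharp bound (i) takes the place of that property.

The paper is organized as follows. Section~\ref{sec:system} describes the system and counts its states. Section~\ref{sec:finiteT} proves (i) and (ii). Section~\ref{sec:magn} treats the magnetization, and Sec.~\ref{sec:other} the entropy and the low-temperature regime. Section~\ref{sec:nc} deals with the noncommutative oscillator, and Sec.~\ref{sec:concl} contains the conclusions.

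\section{The Quantum System: Dirac oscillator with a magnetic field and impurities}\label{sec:system}

The clean Hamiltonian is $\bm\sigma\cdot(\bm p-im\omega\sigma_3\bm x+e\bm A)+m\sigma_3$, with $m>0$, $\bm A=B\bm a(\bm x)$ and $\bm a(\bm x)=\frac12(-x_2,x_1)$. Since $\sigma_1\sigma_3=-i\sigma_2$ and $\sigma_2\sigma_3=i\sigma_1$, the oscillator term equals $-2m\omega\,\bm\sigma\cdot\bm a$. With impurities we therefore have
\begin{gather}
H(b,\lambda)=\bm\sigma\cdot\bm\Pi+m\sigma_3+\lambda W(\bm x),\label{H}\\
\bm\Pi=\bm p+b\,\bm a(\bm x),\qquad b=eB-2m\omega=e(B-B_{\rm cr}).\nonumber
\end{gather}
The left phase is $b<0$ and the right phase is $b>0$.

The potential $W$ is any measurable field of Hermitian $2\times2$ matrices with $\|W(\bm x)\|\le1$. It may be deterministic or random (jointly measurable), and no smoothness is assumed. It can describe electrostatic impurities, a fluctuating mass, and bounded distortions of the vector potential or of the oscillator coupling.

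For real $\lambda$, $H$ is essentially self-adjoint on $C_c^\infty$ \cite{Thaller,CMS}. Its domain thus consists of all $\psi\in L^2$ with $H\psi\in L^2$.

\subsection{Energy levels}

From $[\Pi_1,\Pi_2]=-ib$ we get
\begin{equation}
H(b,0)^2-m^2=(\bm\sigma\cdot\bm\Pi)^2=\bm\Pi^2+b\sigma_3 .\label{square}
\end{equation}
In particular $|H(b,0)|\ge m$. For real $|\lambda|<m$ the spectrum of $H(b,\lambda)$ therefore lies in $|E|\ge m-|\lambda|$.

For $b\neq0$ the operator $\bm\Pi^2$ has the Landau levels $(2n+1)|b|$, each with $|b|/2\pi$ states per unit area. By Eq.~\eqref{square}, the eigenvalue $m^2$ of $H(b,0)^2$ occurs only for $\sigma_3=-\operatorname{sgn}b$. Each higher eigenvalue occurs for both values of $\sigma_3$. On its eigenspace $H(b,0)$ has zero trace per unit area, so the states are shared equally between the two signs of the energy. The clean levels are thus
\begin{equation}
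E_0=-m\operatorname{sgn}b,\quad \pm E_n=\pm\sqrt{m^2+2|b|n}\quad(n\ge1).\label{levels}
\end{equation}
\emph{Every one of them, including the zero mode $E_0$, has $|b|/2\pi$ states per unit area.} This agrees with Refs.~\cite{Andersen,CMS}.

\section{The transition at finite temperature}\label{sec:finiteT}

\subsection{Partition function and Fermi-Dirac potentials}

Let $\chi$ be the indicator function of the unit square, and let $\mathbb E$ be the average over $W$. As in Ref.~\cite{CMS}, bulk quantities are defined by
\begin{equation}
\Phi_f(b,\lambda)=\mathbb E\,\Tr\big[\chi f(H(b,\lambda))\chi\big].\label{Phi}
\end{equation}
If the law of $W$ is invariant under integer translations, this is the mean trace of $f(H)$ per unit area. The proofs do not use that invariance.

We consider four weights:
\begin{align}
f_Z(E)&=\Theta(E)\,e^{-\beta E},\nonumber\\
f_p(E)&=T\ln\big(1+e^{-\beta(E-\mu)\operatorname{sgn}E}\big),\nonumber\\
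f_\Lambda(E)&=T e^{-E^2/\Lambda^2}\ln\big(1+e^{-\beta(E-\mu)}\big),\label{weights}\\
f_S(E)&=\ln(2\cosh y)-y\tanh y,\quad y=\tfrac\beta2(E-\mu).\nonumber
\end{align}
Here $\Theta$ is the step function and $\mu\in\mathbb R$ is the chemical potential. The quantity $\Phi_Z$ is the Maxwell-Boltzmann partition function per unit area, which is the object studied in Ref.~\cite{FMPR}. The Fermi-Dirac pressure of particles and antiparticles is $\Phi_p$. The pressure $\Phi_\Lambda$ includes the Dirac sea, with an arbitrary cutoff $\Lambda>0$. Finally, $\Phi_S$ is the Fermi-Dirac entropy density, which needs neither a gap nor a cutoff.

Put $d=\pi T$. The weights $f_\Lambda$ and $f_S$ are holomorphic in the strip $|\mathrm{Im}\,z|<d$, and for them we allow $\lambda\in I_f=\mathbb R$. The weights $f_Z$ and $f_p$ are holomorphic in the two halves $\mathrm{Re}\,z\gtrless0$ of the strip, and for them we take $I_f=(-m,m)$. All four decay faster than any power as $|\mathrm{Re}\,z|\to\infty$, uniformly on closed substrips. The next subsection uses only these properties.

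A function is in the Gevrey class $G^s$ if locally its $k$-th derivative is bounded by $C^{k+1}(k!)^s$. The class $G^1$ consists of the analytic functions. We measure the strength of the singularity at $B_{\rm cr}$ by
\begin{equation}
\gamma_f(\lambda)=\limsup_{k\to\infty}\left(\frac{|\partial_b^k\Phi_f(0,\lambda)|}{(k!)^2}\right)^{1/k}.\label{gamma}
\end{equation}
If $\gamma_f(\lambda)>0$, the Taylor series at $b=0$ has zero radius of convergence, and near $b=0$ the function $\Phi_f$ is in no class $G^s$ with $s<2$.

\subsection{Resolvent representation}\label{sec:res}

Fix $b_0>0$ and an interval $J=[-\ell,\ell]\subset I_f$. If $I_f=\mathbb R$, let $\Sigma=\mathbb R$ and choose $0<2\delta<d$. Otherwise let $\Sigma=\{E\in\mathbb R:|E|\ge m-\ell\}$ and require also $2\delta<m-\ell$. Let $\Gamma$ be the positively oriented boundary of the $2\delta$-neighborhood of $\Sigma$, and put
\begin{equation}
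z_0=id,\qquad U=\{\lambda\in\mathbb C:\operatorname{dist}(\lambda,J)<\delta\}.
\end{equation}
For $\lambda\in J$ the spectrum lies in $\Sigma$. By a Neumann series, $R(z)=(H(b,\lambda)-z)^{-1}$ then exists for all $\lambda\in U$ and $z\in\Gamma\cup\{z_0\}$. It is holomorphic in $\lambda$, and $\|R(z)\|\le1/\delta$.

Cauchy's formula for $f(z)(z-z_0)^3$ gives, for $\lambda\in J$,
\begin{multline}
\Phi_f(b,\lambda)=\frac{i}{2\pi}\int_\Gamma dz\,f(z)(z-z_0)^3\\
\times\mathbb E\,\Tr\big[\chi R(z_0)^3R(z)\chi\big].\label{contour}
\end{multline}
The exchange of trace and integral is justified by Eq.~\eqref{tracebound} below. We use Eq.~\eqref{contour} to define $\Phi_f$ on all of $U$.

For fixed $z\in\Gamma$, a \emph{chain} of length $N$ is a product
\begin{equation}
w=R_1\tau_1R_2\cdots\tau_{N-1}R_N ,
\end{equation}
where each $R_j$ is $R(z)$ or $R(z_0)$, and each $\tau_j$ is $1$, $\sigma_1$ or $\sigma_2$. The constants $C$ below may depend on $b_0,m,\ell,\delta,d$ and $f$. They do not depend on $N$, $z$, $W$, $\lambda\in U$ or $|b|\le b_0$.

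\paragraph{Trace of a chain.}
Let $\|\cdot\|_p$ denote the Schatten norms, and let $g\in C_c^\infty$ be scalar or matrix valued. By the diamagnetic inequality \cite{AHS}, the kernel of $(\bm\Pi^2+1)^{-1}$ is bounded in modulus by $K_0(|\bm x-\bm x'|)/2\pi$, which is locally square integrable. Hence
\[
\|g(\bm\Pi^2+1)^{-1/2}\|_4^2=\|g(\bm\Pi^2+1)^{-1}g^*\|_2
\]
is bounded uniformly in $b$. Equation~\eqref{square} gives $\|\bm\Pi\psi\|^2\le\|\bm\sigma\cdot\bm\Pi\psi\|^2+|b|\|\psi\|^2$. Moreover $\bm\sigma\cdot\bm\Pi\,R(z)=1+(z-m\sigma_3-\lambda W)R(z)$. Thus $\|(\bm\Pi^2+1)^{1/2}R_j\|\le C(1+|z|)$, and
\begin{equation}
\|gR_j\|_4\le C_g(1+|z|).\label{S4}
\end{equation}

Now fix scalar $g,\tilde g\in C_c^\infty$, with $g=1$ on the unit square and $\tilde g=1$ on the support of $g$. The identity $[\tilde g,R_1]=-iR_1(\bm\sigma\cdot\nabla\tilde g)R_1$ yields
\begin{multline}
gR_1\tau_1R_2=(gR_1)\,\tau_1\,(\tilde gR_2)\\
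-i\,(gR_1)\big((\bm\sigma\cdot\nabla\tilde g)R_1\big)\tau_1R_2 .
\end{multline}
Each term contains two factors of the form \eqref{S4}. H\"older's inequality gives $\|\chi R_1\tau_1R_2\|_2\le C(1+|z|)^2$. Taking adjoints, which conjugates $\lambda$ and the spectral parameters, gives the same bound for $R_{N-1}\tau_{N-1}R_N\chi$. We estimate the remaining $N-4$ resolvents in operator norm and obtain
\begin{equation}
\|\chi w\chi\|_1\le C(1+|z|)^4\,\delta^{-N},\qquad N\ge4.\label{tracebound}
\end{equation}
The argument is unchanged if the $R_j$ are taken at different fields in $[-b_0,b_0]$.

\paragraph{Field derivative of a chain.}
The operator $\partial_bH=\bm\sigma\cdot\bm a$ is unbounded. We therefore work on the space $\mathcal D$ of functions that remain in $L^2$ after multiplication by any polynomial. It contains the range of $\chi$.

Differentiating $e^{itx_l}R(z)\psi=(H-t\sigma_l-z)^{-1}e^{itx_l}\psi$ at $t=0$ shows that $R$ preserves the domain of $x_l$, and that on this domain
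\begin{equation}
Rx_l=x_lR+iR\sigma_lR.\label{comm}
\end{equation}
By induction on the degree of the polynomial, $R\mathcal D\subset\mathcal D$. For $\psi\in\mathcal D$ the vector $R|_b\,\psi$ then belongs to the domain of $H(b+\epsilon,\lambda)$. Hence, on $\mathcal D$,
\begin{equation}
R|_{b+\epsilon}-R|_b=-\epsilon\,R|_{b+\epsilon}\,\bm\sigma\cdot\bm a\,R|_b .\label{resid}
\end{equation}

Write $w_j[A]$ for $w$ with $R_j$ replaced by $R_jAR_j$. Using Eq.~\eqref{resid} twice, we find
\begin{equation}
w|_{b+\epsilon}=w|_b-\epsilon\sum_{j=1}^Nw_j[\bm\sigma\cdot\bm a]+\epsilon^2r_\epsilon .
\end{equation}
The remainder $r_\epsilon$ is a finite sum of products with two insertions of $\bm\sigma\cdot\bm a$ and with resolvents at $b$ or $b+\epsilon$. By Eq.~\eqref{comm} all coordinates can be moved to the far left, where $\chi$ makes them bounded. What is left are chains longer than $w$. For $N\ge4$, Eq.~\eqref{tracebound} shows that $\|\chi r_\epsilon\chi\|_1$ stays bounded as $\epsilon\to0$. Thus $\Tr\chi w\chi$ is differentiable in $b$.

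We treat the first-order term in the same way. In $\bm\sigma\cdot\bm a=\frac12(x_1\sigma_2-x_2\sigma_1)$ the coordinate has to pass $j$ resolvents, so
\begin{multline}
\sum_jw_j[\bm\sigma\cdot\bm a]=\sum_{l=1}^2a_l(\bm x)\sum_jw_j[\sigma_l]\\
+\frac i2\sum_{n\le j}\big(w_{nj}^{12}-w_{nj}^{21}\big).\label{moved}
\end{multline}
For $n<j$, the chain $w_{nj}^{ll'}$ is obtained from $w$ by the replacements $R_n\to R_n\sigma_lR_n$ and $R_j\to R_j\sigma_{l'}R_j$. For $n=j$ the replacement is $R_j\to R_j\sigma_lR_j\sigma_{l'}R_j$.

By Eq.~\eqref{comm}, $\sum_jw_j[\sigma_l]=i[x_l,w]$. The operator $\chi w\chi$ is trace class, and $\chi a_l$ and $\chi x_l$ are bounded and commute. Cyclicity of the trace then gives $\Tr\chi a_l[x_l,w]\chi=0$. The first sum in Eq.~\eqref{moved} drops out, and we arrive at the closed recursion
\begin{equation}
\partial_b\Tr\chi w\chi=-\frac i2\sum_{1\le n\le j\le N}\Tr\chi\big(w_{nj}^{12}-w_{nj}^{21}\big)\chi .\label{recursion}
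\end{equation}

\paragraph{Bound to all orders.}
The right side of Eq.~\eqref{recursion} contains $N(N+1)$ chains of length $N+2$, each with a coefficient of modulus $\frac12$. Start from $N=4$. After $k$ derivatives the chains have length $2k+4$, and the moduli of their coefficients add up to at most
\[
\prod_{r=0}^{k-1}\frac{(2r+4)(2r+5)}2=\frac{(2k+3)!}{6\cdot2^k}.
\]
The power of $|z|$ in Eq.~\eqref{tracebound} does not grow with $N$. Every derivative of the integrand in Eq.~\eqref{contour} is therefore dominated by a multiple of the same integrable function $|f(z)|(1+|z|)^7$. We may differentiate under the integral and the average, with the following result.

\emph{The function $\Phi_f$ is $C^\infty$ in $b$, and for all $k\ge0$, $|b|<b_0$ and $\lambda\in U$,}
\begin{equation}
|\partial_b^k\Phi_f(b,\lambda)|\le C\,\frac{(2k+3)!}{(2\delta^2)^k}.\label{upper}
\end{equation}

Since $(2k)!\le4^k(k!)^2$, it follows that $\Phi_f\in G^2$ and $\gamma_f\le2/\delta^2$. This proves (i).

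Each $\partial_b^k\Phi_f$ is also holomorphic in $\lambda\in U$. Indeed, the partial sums of $\Tr\chi w\chi$ in a fixed basis are holomorphic and are uniformly bounded by Eq.~\eqref{tracebound}. Their limit is holomorphic by Vitali's theorem, and dominated integration preserves this property.

\subsection{The clean system near the critical point}\label{sec:clean}

Set $\lambda=0$ and
\[
E(u)=\sqrt{m^2+u},\qquad h(u)=f(E(u))+f(-E(u)).
\]
Summing over the levels \eqref{levels} gives, for both signs of $b$,
\begin{multline}
\Phi_f(b,0)=\frac{|b|}{2\pi}\Big[\frac{h(0)}2+\sum_{n\ge1}h(2|b|n)\Big]\\
-\frac b{4\pi}\big[f(m)-f(-m)\big].\label{sum}
\end{multline}
All derivatives of $h$ decay rapidly on $[0,\infty)$. The Euler-Maclaurin formula then gives the asymptotic series
\begin{multline}
4\pi\Phi_f(b,0)\sim\int_0^\infty h\,du-b\,[f(m)-f(-m)]\\
-\sum_{k\ge1}\frac{B_{2k}}{(2k)!}\,h^{(2k-1)}(0)\,(2b)^{2k},\label{EM}
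\end{multline}
where $B_{2k}$ are the Bernoulli numbers. Because $\Phi_f$ is smooth, this is its Taylor series. Using $|B_{2k}|=2\zeta(2k)(2k)!/(2\pi)^{2k}$ and the Cauchy-Hadamard formula, we obtain
\begin{equation}
\gamma_f(0)=\frac1{\pi\rho_f},\label{gamma0}
\end{equation}
where $\rho_f$ is the radius of convergence at $u=0$ of the odd part $o(u)=h(u)-h(-u)$. It remains to show that $\rho_f$ is finite.

We introduce the entire function
\[
\Delta(u)=\cosh\beta E(u)+\cosh\beta\mu .
\]
Its zeros are $u_j=[\mu+i\pi T(2j+1)]^2-m^2$ with $j\in\mathbb Z$. Their order is $\nu=1$ if $\mu\ne0$, and $\nu=2$ if $\mu=0$. The zeros nearest to the origin are $u_0$ and $\bar u_0$, at distance
\begin{equation}
\rho_T=\sqrt{\big[(\mu-m)^2+\pi^2T^2\big]\big[(\mu+m)^2+\pi^2T^2\big]}.\label{rhoT}
\end{equation}
In particular, $-u_0$ is a zero only if $-u_0=\bar u_0$. The weights \eqref{weights} give
\begin{align}
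h_Z&=e^{-\beta E(u)},\qquad h_p=T\ln2\Delta-E(u),\nonumber\\
h_\Lambda&=e^{-(m^2+u)/\Lambda^2}\,(T\ln2\Delta+\mu),\\
h_S&=\ln2\Delta+T\partial_T\Delta/\Delta .\nonumber
\end{align}

\paragraph{Weights $f_Z$ and $f_p$.}
The function $h_Z$ is holomorphic for $|u|<m^2$. Its derivative is unbounded as $u\to-m^2$, where $h_Z(-u)$ is regular. Hence $\rho_Z=m^2$.

For $f_p$, the derivative $o'(u)$ is the sum of a meromorphic function and $-\frac12[(m^2+u)^{-1/2}+(m^2-u)^{-1/2}]$. A meromorphic function cannot cancel the branch point at $-m^2$. Hence $\rho_p\le m^2$.

\paragraph{Weights $f_\Lambda$ and $f_S$.}
Both $h_\Lambda$ and $h_S$ are holomorphic for $|u|<\rho_T$.

For $f_\Lambda$, near $u_0$ the odd part is $A(u)\ln(u-u_0)$ plus a regular function. The coefficient $A$ is a nonzero multiple of $\sinh(u/\Lambda^2)$ if $-u_0=\bar u_0$, and of $e^{-u/\Lambda^2}$ otherwise. In neither case does it vanish identically, so $u_0$ is a branch point.

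For $f_S$, the leading singularity of $h_S$ at $u_0$ is $-\nu\alpha/(u-u_0)$, with $\alpha=T\partial_Tu_0=2i\pi T(\mu+i\pi T)$. If $-u_0=\bar u_0$, the term $-h_S(-u)$ adds $-\nu\bar\alpha/(u-u_0)$. There is no cancellation, because $\alpha+\bar\alpha=-4\pi^2T^2$.

Thus $\rho_\Lambda=\rho_S=\rho_T$, and for all $T>0$, $\mu$ and $\Lambda$,
\begin{equation}
\gamma_p(0)\ge\gamma_Z(0)=\frac1{\pi m^2},\quad
\gamma_\Lambda(0)=\gamma_S(0)=\frac1{\pi\rho_T}.\label{cleanrates}
\end{equation}

\subsection{The disordered system at the critical point}

For $\lambda\neq0$ there is no analogue of Eq.~\eqref{sum}. We use instead two theorems of potential theory \cite[Secs.~3.4 and 3.5]{Ransford}. A set is called polar if it has zero logarithmic capacity. Countable unions of Borel polar sets are polar, and such sets have Hausdorff dimension zero.

(a) (Brelot-Cartan.) Let $v_k$ be subharmonic and uniformly bounded above on an open set, and let $v=\limsup_kv_k$. Then the upper semicontinuous regularization $v^*\ge v$ is subharmonic, and $v^*=v$ outside a Borel polar set. The constant $-\infty$ counts as subharmonic here.

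(b) If a subharmonic function on a connected open set is not identically $-\infty$, it equals $-\infty$ only on a polar set.

We apply them on the connected set $U$ to
\begin{equation}
v_k(\lambda)=\frac1k\ln\frac{|\partial_b^k\Phi_f(0,\lambda)|}{(k!)^2},\qquad k\ge1 .
\end{equation}
These functions are subharmonic, because $\partial_b^k\Phi_f(0,\lambda)$ is holomorphic in $\lambda$. By Eq.~\eqref{upper} they are bounded above uniformly in $k$ and $\lambda$. Their upper limit is $v=\ln\gamma_f$, and Eq.~\eqref{cleanrates} gives
\[
v^*(0)\ge v(0)>-\infty .
\]
These two bounds hold together only because Eqs.~\eqref{upper} and \eqref{cleanrates} involve the same power of $k!$.

By (b), $v^*>-\infty$ outside a polar set. By (a), the same is true of $v$. Exhausting $I_f$ by countably many intervals $J$, we reach our main result, which contains (ii).

\emph{Let $T>0$ and $\mu\in\mathbb R$, let $W$ be any potential as in Sec.~\ref{sec:system}, and let $f$ be any of the weights \eqref{weights}. There is a set $\mathcal N\subset I_f\setminus\{0\}$ of zero logarithmic capacity such that}
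\begin{equation}
0<\gamma_f(\lambda)<\infty\qquad\text{for all }\lambda\in I_f\setminus\mathcal N.\label{main}
\end{equation}
\emph{For these $\lambda$, $\Phi_f$ is infinitely differentiable but not analytic at $B_{\rm cr}$. Near that field it belongs to $G^2$ and to no $G^s$ with $s<2$.}

The set $\mathcal N$ may depend on $f$, hence on $T$ and $\mu$, and on the law of $W$. The singular field does not: it is always $B_{\rm cr}=2m\omega/e$.

\section{Magnetization at finite temperature}\label{sec:magn}

The Fermi-Dirac magnetization per unit area is $e\,\partial_b\Phi_p$, or $e\,\partial_b\Phi_\Lambda$ if the sea is included. The Maxwell-Boltzmann magnetization per particle is $M=eT\,\partial_b\ln\Phi_Z$. Here $\Phi_Z>0$, because there are functions supported in the unit square with $\langle\psi,H\psi\rangle>0$.

Gevrey classes are stable under differentiation, integration and composition with analytic maps \cite{Rodino}. All three magnetizations are therefore smooth through $B_{\rm cr}$ for every $\lambda\in I_f$. They fail to be analytic there for $\lambda\notin\mathcal N$.

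To compare with Ref.~\cite{FMPR}, set $\lambda=0$ and use its variables $X=b/2m^2$ and $\tilde\beta=\beta m$, with $\mu_B=e/2m$. Equation~\eqref{EM} becomes
\begin{equation}
\Phi_Z=\frac{m^2e^{-\tilde\beta}}{2\pi}\left[\frac{1+\tilde\beta}{\tilde\beta^2}-X+\frac{\tilde\beta}3X^2+O(X^4)\right],
\end{equation}
so that, on both sides of the critical point,
\begin{equation}
\frac M{\mu_B}=-\frac{\tilde\beta}{1+\tilde\beta}+\left(\frac{\tilde\beta}{1+\tilde\beta}\right)^{2}\frac{2-\tilde\beta}3\,X+O(X^2).\label{M}
\end{equation}
This agrees with Ref.~\cite{FMPR} in the right phase, but not in the left phase.

The difference lies in the counting of states. Each excited level contains infinitely many states with one sign of the angular momentum and finitely many with the other. Reference~\cite{FMPR} assigns the weight $|b|/2\pi$ per unit area to each of these two families. The zero mode has only the first family, and so receives half the weight of the other levels. A finite family, however, contributes nothing per unit area.

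Up to an overall factor $2$, the partition function per unit area used in Ref.~\cite{FMPR} is consequently
\begin{equation}
\Phi_Z(b,0)-\Theta(-b)\,\frac{|b|}{4\pi}\,e^{-\beta m}.
\end{equation}
The extra term changes $M$ at $b=0^-$ by
\[
\frac{eT\,e^{-\beta m}}{4\pi\Phi_Z(0,0)}=\mu_B\frac{\tilde\beta}{1+\tilde\beta},
\]
which is the whole of the jump \eqref{jump}.

\section{Entropy and low temperatures}\label{sec:other}

The entropy gives the most general form of the result, since it involves no regularization and no restriction on the size of $\lambda$. Equation~\eqref{main} applies to it even if the impurities fill the gap and mix all the levels \eqref{levels}. In the clean system the strength of its singularity is exactly $1/\pi\rho_T$. This tends to $1/(\pi|\mu^2-m^2|)$ as $T\to0$. It decays as $1/(\pi^3T^2)$ at high temperature and never vanishes.

We now turn to the second transition suggested in Ref.~\cite{FMPR}. Take $\lambda=0$ and a real point $(b,\beta,\mu)$ with $b\neq0$ and $\beta>0$. Continue $|b|=\pm b$ to a small complex neighborhood of this point. There $\mathrm{Re}\,\beta(E_n\pm\mu)\ge c\sqrt n$ and $\mathrm{Re}\,E_n^2\ge cn$ for all large $n$, with some $c>0$. We write
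\[
h_p=T\sum_\pm\ln\big(1+e^{-\beta(E\pm\mu)}\big),
\]
together with $h_\Lambda=e^{-E^2/\Lambda^2}(h_p+E+\mu)$, $h_S=\partial_Th_p$ and $h_Z=e^{-\beta E}$. The terms of Eq.~\eqref{sum} with large $n$ are then holomorphic, and their sum converges uniformly. The finitely many other terms are holomorphic once the neighborhood is small enough.

Hence \emph{the clean potentials are jointly analytic in $(B,T,\mu)$ for $B\neq B_{\rm cr}$ and $T>0$.} Since $\partial_\mu^2\Phi_p>0$, the implicit function theorem gives the same conclusion at fixed charge density. The line $B=B_{\rm cr}$ is the only phase boundary at positive temperature.

The role of this line can be seen from the zeros of the grand partition function. The factor coming from the levels $\pm E_n$ vanishes at the complex fields $b=\pm u_j/2n$. As $n\to\infty$ these zeros accumulate at $b=0$, whatever the temperature.

\section{Noncommutative Dirac oscillator}\label{sec:nc}

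We finally take $\lambda=0$ and, following Refs.~\cite{PanellaRoy,FMPR}, replace $\bm x$ and $\bm p$ in Eq.~\eqref{H} by
\begin{equation}
\begin{aligned}
\hat x_1&=x_1-\tfrac\theta2p_2,&\quad \hat p_1&=p_1+\tfrac\eta2x_2,\\
\hat x_2&=x_2+\tfrac\theta2p_1,& \hat p_2&=p_2-\tfrac\eta2x_1 .
\end{aligned}\label{SW}
\end{equation}
This linear map has determinant $\kappa^2$, where $\kappa=1-\theta\eta/4$. We assume $\theta\neq0$ and $\kappa\neq0$.

\subsection{Energy levels and partition function}

The kinetic momentum becomes
\[
\hat{\bm\Pi}=\hat{\bm p}+b\,\bm a(\hat{\bm x})=(1-\theta b/4)\,\bm p+(b-\eta)\,\bm a(\bm x).
\]
It satisfies $[\hat\Pi_1,\hat\Pi_2]=-i\hat b$, with
\begin{equation}
\hat b=(1-\theta b/4)(b-\eta).\label{bhat}
\end{equation}
The levels of $\hat H=\bm\sigma\cdot\hat{\bm\Pi}+m\sigma_3$ are given by Eq.~\eqref{levels} with $b\to\hat b$ \cite{PanellaRoy}.

We measure area with the physical coordinates $\hat{\bm x}$, through a Weyl-ordered Schwartz function $g(\hat{\bm x})$ with $\int g=1$. The operator $f(\hat H)$ is a Weyl-ordered matrix function $F(\hat{\bm\Pi})$, and $F$ depends on $b,\theta,\eta$ only through the commutator $\hat b$. It is a Schwartz function. For $\hat b\neq0$ this follows from the rapid decay of the matrix elements of $f(\hat H)$ in the Landau index. For $\hat b=0$ it is immediate.

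The map $(\bm x,\bm p)\to(\hat{\bm x},\hat{\bm\Pi})$ is the map \eqref{SW} followed by a shear, so its determinant is also $\kappa^2$. The trace formula of the Weyl calculus gives
\begin{equation}
\Tr\big[g(\hat{\bm x})f(\hat H)\big]=\frac1{\kappa^2}\int\frac{d^2\Pi}{(2\pi)^2}\operatorname{tr}F=\frac{\Phi_f(\hat b,0)}{\kappa^2}.\label{NC}
\end{equation}
The last equality follows by applying the first one to the commutative system in the field $\hat b$. As in Ref.~\cite{FMPR}, the degeneracy is proportional to $|\hat b|$, but again it is the same for all levels.

\subsection{Magnetization}

The function $\hat b(b)$ has two simple zeros, $b_1=\eta$ and $b_2=4/\theta$, with slopes $\kappa$ and $-\kappa$. Near each of them it is an analytic change of variable with an analytic inverse, so it preserves every Gevrey class. We combine Eq.~\eqref{NC} with Eqs.~\eqref{upper} and \eqref{cleanrates} and with Sec.~\ref{sec:other}.

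\emph{For both statistics and every $T>0$, the potentials of the noncommutative oscillator are analytic except at $b_1$ and $b_2$. At both points they belong to $G^2$ and to no smaller Gevrey class.}

The Maxwell-Boltzmann magnetization is $(d\hat b/db)\,M(\hat b)$. By Eq.~\eqref{M}, it passes continuously through the values
\begin{equation}
\mp\,\mu_B\Big(1-\frac{\theta\eta}4\Big)\frac{\tilde\beta}{1+\tilde\beta}
\end{equation}
at $b_1$ and $b_2$ respectively.

\section{Conclusions}\label{sec:concl}

The chirality transition of the Dirac oscillator persists at finite temperature, as proposed in Ref.~\cite{FMPR}, but it is of infinite order. The magnetization and all susceptibilities are continuous. The singularity shows in their growth with the order, which is $(k!)^2$ up to exponential factors. This holds for classical and quantum statistics, and at both critical fields of the noncommutative model. In the clean models there is no other transition at positive temperature.

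The singularity does not depend on exact solvability or on the degeneracy of the levels. For any bounded impurity potential it is present at the same field, for all couplings in the stated ranges outside a set of Hausdorff dimension zero.

Our results concern noninteracting particles in the bulk, and impurities have been treated only for commuting coordinates. We have not decided whether the exceptional set $\mathcal N$ is empty for the weights \eqref{weights}. Nor do we claim that $B_{\rm cr}$ is the only nonanalytic point when $\lambda\neq0$, although by Eq.~\eqref{upper} any other such point must also be of infinite order. These questions are left for future work.

\end{document}
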